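\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{openq}{Open Question}

\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\lb}{\operatorname{LB}}
\newcommand{\ub}{\operatorname{UB}}
\newcommand{\leastwait}{\textsc{LeastWait}}
\newcommand{\greedy}{\textsc{GreedyWait}}
\newcommand{\multiscale}{\textsc{MultiScaleScore}}
\newcommand{\levelpr}{\textsc{LevelPruning}}

\title{Calling the Winner by Counting the Wait:\\ A Short Proof of Competitive Borda Elicitation with Next-Best Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

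\begin{abstract}
Shah and Yu showed that the Borda winners among $m$ alternatives can be elicited by next-best queries with competitive ratio at most $20\sqrt m$. We give a short proof based on one statistic, the \emph{wait} of an alternative: the number of queries posed to voters who had not yet revealed it. Always serving an alternative of least wait achieves ratio $5\sqrt m$, with no scales, thresholds, or candidate sets. The same count gives $8\sqrt m$ for the original algorithm of Shah and Yu, and recovers their theorem on concave scoring rules. Waits also turn elicitation into a covering problem, for which a greedy algorithm improves the ratio for Borda count to $O(\log m)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Voting rules are defined on complete rankings, yet a few top choices from each voter often settle the outcome. When there are many alternatives, it is natural to let voters disclose their rankings from the top, one alternative at a time, and to stop when the winners are known. Each such request is a \emph{next-best query}.

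Some elections need many queries however they are chosen. An algorithm is therefore judged by its \emph{competitive ratio}, which compares its cost on each profile with the fewest queries that would have proved the outcome on that profile.

Shah and Yu~\cite{SY26} introduced this measure for voting rules. Full elicitation has ratio linear in the number $m$ of alternatives. Their main theorem for Borda count~\cite[Section~4.1]{SY26} is that a deterministic algorithm, \multiscale, finds all tied winners with ratio at most $4$ for $2\le m\le4$ and at most $20\sqrt m$ for $m\ge5$. Their proof, the only one we know of, bounds the number of alternatives that survive each of several score thresholds and, separately, the cost of testing each survivor. It takes six lemmas and a case analysis. We ask:

\begin{quote}
\emph{Can the sublinear ratio for Borda count be explained by one direct count of the queries?}
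\end{quote}

\subsection{Our Results}\label{sec:results}

In Section~\ref{sec:warmup}, we warm up by showing that a certificate costs at least a third of the winner's rank sum.

In Section~\ref{sec:borda}, we give the short proof. Each query is charged to an alternative whose wait it raises, and Lemma~\ref{lem:count} bounds all the charges at once, so surviving alternatives never have to be counted. This gives ratio $\min\{m,5\sqrt m\}$ for an algorithm consisting of a single rule (Theorem~\ref{thm:leastwait}). The lemma holds for every query sequence, so it also gives ratio $\min\{m,8\sqrt m\}$ for \multiscale{} itself (Theorem~\ref{thm:multiscale}). This is the theorem of Shah and Yu with a smaller constant.

Two further results are not needed for that proof. Theorem~\ref{thm:concave} derives their guarantee for concave scoring rules from the same lemma. In Section~\ref{sec:log}, Theorem~\ref{thm:log} lowers the ratio for Borda count to $16(1+\ln m)$.

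No proof relies on an outside result. The proof of Theorem~\ref{thm:concave} is in the appendix.

\subsection{Related Work}\label{sec:related}

\paragraph{Competitive analysis.} Hosseini, Menon, Shah, and Sikdar~\cite{HMSK21} studied competitive next-best elicitation for matchings. The closest work is~\cite{SY26}, to which we owe three ingredients: the lower bounds on certificates, reproved in Lemma~\ref{lem:opt}; double counting over the top positions of each ballot, which underlies their packing and potential bounds; and the comparison with full elicitation when the winner's average rank is large. Our contribution is the accounting by waits and the algorithms it leads to.

\paragraph{Partial information.} The extremal completion in Lemma~\ref{lem:opt} is the usual test for necessary winners~\cite{KL05}. Incremental vote elicitation is studied in~\cite{KKKG11,LB11}. In databases, a next-best query is called a sorted access, and Fagin, Lotem, and Naor~\cite{FLN03} analyze stopping rules based on score bounds. Reading the lists from which a promising object is still missing is a known heuristic there~\cite{GBK01,YSTCL09}, and our first algorithm is of this kind.

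\paragraph{Greedy covering.} Section~\ref{sec:log} uses the classical harmonic-sum analysis of greedy covering~\cite{Dob82,Wol82}. Raising the minimum of several functions by truncating them at a target and covering greedily is the idea of the \textsc{Saturate} algorithm~\cite{KMGG08}. That algorithm is offline and finds its target by binary search. We must pay for every trial, so we lower the target during a single run.

\section{Model}\label{sec:model}

\paragraph{Profiles and Borda count.} There are $n\ge1$ voters and $m\ge2$ alternatives. Each voter $v$ has a strict ranking, in which alternative $a$ has rank $\pi_v(a)\in\{1,\dots,m\}$, with $1$ the best. The \emph{Borda winners} are the alternatives minimizing the \emph{rank sum} $R(a)=\sum_v\pi_v(a)$. Let $R^*=\min_aR(a)$, and let $\rho=R^*/n\ge1$ be a winner's average rank. We write $x^+=\max\{x,0\}$.

\paragraph{Next-best queries.} The \emph{depth} $d_v$ of voter $v$ starts at $0$. A query to $v$ reveals her alternative of rank $d_v+1$ and increases $d_v$ by one. We say that $v$ \emph{hides} $a$ if $\pi_v(a)>d_v$, and that $a$ is \emph{complete} if no voter hides it. A voter's $m$-th answer is forced, so an algorithm that needs it fills it in for free. Hence every algorithm below costs at most $n(m-1)$ queries.

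\paragraph{Certificates and competitive ratio.} A collection of revealed prefixes is a \emph{certificate} if all profiles consistent with it have the same set of winners. Let $\opt$ be the least total depth of a certificate for the true profile. An \emph{elicitation algorithm} chooses each query deterministically from the earlier answers and outputs the full set of winners on every profile. Its queries then form a certificate, since every consistent profile produces the same run. Its \emph{competitive ratio} is the supremum of $\cost/\opt$ over all $n$ and all profiles.

\section{Warm Up: The Cost of a Certificate}\label{sec:warmup}

One completion of an optimal certificate gives all the lower bounds that we need.

\begin{lemma}\label{lem:opt}
We have $n(m-1)\le m\opt$ and $R^*\le3\opt$.
\end{lemma}

\begin{proof}
Take an optimal certificate, with depths $e_v$, a winner $w$, and any $a\ne w$. Reorder the unrevealed part of each ranking so that $a$, if hidden, comes first and $w$, if hidden, comes last. Let $R'$ denote the new rank sums. Since $w$ still wins,
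\begin{equation}\label{eq:completion}
R^*\le R'(w)\le R'(a)=\sum_v\min\{\pi_v(a),e_v+1\}\le\opt+n.
\end{equation}
At least $n-\opt$ voters are unqueried and now rank $w$ last, so $R'(w)\ge n+(m-1)(n-\opt)$. With~\eqref{eq:completion}, this gives $n(m-1)\le m\opt$. Hence $n\le2\opt$, and~\eqref{eq:completion} gives $R^*\le3\opt$.
\end{proof}

In particular, each Borda algorithm below has ratio at most $m$. For a ratio of order $\sqrt m$, it suffices to make the cost quadratic in $\rho$. Indeed, since also $\cost\le nm$,
\begin{equation}\label{eq:mean}
\cost\le c\,n\rho^2
\quad\Longrightarrow\quad
\cost\le\sqrt{c\,n\rho^2\cdot nm}=\sqrt{cm}\,R^*\le3\sqrt{cm}\,\opt.
\end{equation}

\section{Borda Count by Counting Waits}\label{sec:borda}

Define the \emph{wait} of an alternative $a$ by
\[
W(a)=\sum_v\min\{\pi_v(a),d_v\}.
\]
Whatever the answer, a query to $v$ adds exactly one to the wait of each alternative that $v$ was hiding, and changes no other wait. So an algorithm always knows the waits. Moreover, $W(a)\le R(a)$, with equality exactly when $a$ is complete.

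\begin{definition}[Useful query]
Let $h\ge1$ be real. A query is \emph{$h$-useful} if the queried voter was hiding an alternative $a$ such that (i) before the query, every voter hiding $a$ has depth at least $h$, and (ii) after the query, $W(a)\le nh$.
\end{definition}

\begin{lemma}\label{lem:count}
In any sequence of next-best queries, at most $\frac n2(h-\frac12)^2$ queries are $h$-useful.
\end{lemma}

\begin{proof}
Charge each $h$-useful query to an alternative $a$ as in the definition. Before the first query charged to $a$, its wait is at least $\sum_v\min\{\pi_v(a),h\}$, by (i). Each query charged to $a$ raises its wait by one, and after the last of them the wait is at most $nh$, by (ii). So $a$ is charged at most $\sum_v(h-\pi_v(a))^+$ times. Each voter uses each rank once, so with $k=\lfloor h\rfloor$ the total is at most
\[
n\sum_{j=1}^k(h-j)=\frac n2\,k(2h-1-k)\le\frac n2\Bigl(h-\frac12\Bigr)^2.\qedhere
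\]
\end{proof}

The definition suggests an algorithm. To meet (ii), serve an alternative of least wait. To meet (i), ask the shallowest voter hiding it.

\begin{algorithm}[H]
\caption{\leastwait{} for Borda Count}
\DontPrintSemicolon
\While{no alternative of minimum wait is complete}{
Take an alternative of minimum wait, and query a voter of least depth among those hiding it (break ties by index)\;
}
\Return the complete alternatives of minimum wait\;
\end{algorithm}

\begin{theorem}\label{thm:leastwait}
\leastwait{} returns the set of all Borda winners and has competitive ratio at most $\min\{m,5\sqrt m\}$.
\end{theorem}

\begin{proof}
\emph{Correctness.} When the loop ends, the minimum wait equals a rank sum, so it is at least $R^*$. Conversely, suppose all waits are at least $R^*$. Every winner $w$ then has $W(w)=R(w)=R^*$, so it is complete and of minimum wait, and the loop ends. Every complete alternative of wait $R^*$ is a winner, so the output is exactly the set of winners.

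\emph{Cost.} At most $n\lceil\rho\rceil$ queries go to voters of depth less than $\rho$. Every other query is $\rho$-useful: (i) holds by the choice of voter, and (ii) holds because the minimum wait is at most $R^*-1=n\rho-1$ while the loop runs. By Lemma~\ref{lem:count}, the cost is at most $n\lceil\rho\rceil+\frac12n\rho^2\le\frac52n\rho^2$. Now apply~\eqref{eq:mean}, with $3\sqrt{5/2}<5$.
\end{proof}

This completes the proof that Borda count admits ratio $O(\sqrt m)$.

\subsection{The Same Count for the Algorithms of Shah and Yu}\label{sec:original}

Call the rank $\pi_v(a)$ \emph{known} if $v$ has revealed $a$ or $d_v=m-1$. The least rank sum of $a$ consistent with the answers is
\[
L(a)=\sum_v\min\{\pi_v(a),d_v+1\}\le R(a).
\]
In this notation, \multiscale{} is the following algorithm.\footnote{In~\cite{SY26}, $\ub(a)=(nm-L(a))/(m-1)$ and $T_g=n(m-g)/(m-1)$, so their test $\ub(a)\ge T_g$ reads $L(a)\le ng$. They loop only over the alternatives that pass this test once all depths are at least $2g$. The queries are the same, because $L$ never decreases.}

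\begin{algorithm}[H]
\caption{\multiscale{} of Shah and Yu, in rank sums}
\DontPrintSemicolon
\For{$g=1,2,4,\dots$ with $g\le\sqrt m$ \textup{(skip this loop if $m\le4$)}}{
Bring every voter to depth at least $2g$\;
\ForEach{alternative $a$, in a fixed order}{
\While{$L(a)\le ng$ and some rank of $a$ is unknown}{
Query the first voter at which the rank of $a$ is unknown\;
}
}
$E\gets\{a:\text{all ranks of $a$ are known and }R(a)\le ng\}$\;
\lIf{$E\ne\emptyset$}{\Return the minimizers of $R$ in $E$}
}
Bring every voter to depth $m-1$ and \Return the minimizers of $R$\;
\end{algorithm}

\begin{theorem}\label{thm:multiscale}
\multiscale{} returns the set of all Borda winners and has competitive ratio at most $\min\{m,8\sqrt m\}$.
\end{theorem}

\begin{proof}
The bound $m$ follows from Lemma~\ref{lem:opt}, which settles $m\le4$. Let $m\ge5$, so that $2g<m$ at every scale. Since $L\le R$, scale $g$ makes all ranks of $a$ known whenever $R(a)\le ng$. Thus $E=\{a:R(a)\le ng\}$. So scale $g$ returns exactly when $g\ge\rho$, and the output is correct.

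If no scale returns, then $\rho>\sqrt m/2$ and the cost is at most $nm<4n\rho^2$. Otherwise the last scale $\bar g$ is less than $2\rho$. Each query in a while loop at scale $g$ is $g$-useful: all depths are at least $2g$, and $W(a)<L(a)\le ng$ just before it. By Lemma~\ref{lem:count},
\[
\cost\le2n\bar g+\frac{n\bar g^2}2\Bigl(1+\frac14+\frac1{16}+\cdots\Bigr)\le4n\rho+\frac83n\rho^2\le7n\rho^2.
\]
In both cases~\eqref{eq:mean} applies with $c=7$, and $3\sqrt7<8$.
\end{proof}

Lemma~\ref{lem:count} also applies beyond Borda count. A scoring vector $1=s_1\ge\dots\ge s_m=0$ selects the alternatives of largest score $\sum_vs_{\pi_v(a)}$. It is \emph{concave} if the gaps $s_j-s_{j+1}$ are nondecreasing in $j$. For such rules, Shah and Yu analyze a second algorithm, \levelpr, which we recall in the appendix.

\begin{theorem}\label{thm:concave}
Fix a concave scoring rule with $\gamma=s_1-s_2>0$, and write the winning score as $n(1-\delta)$. Then \levelpr{} returns the set of all winners, with
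\[
\cost\le\frac74\,n\,\frac{\delta^{2/3}}{\gamma^{4/3}}+3n
\qquad\text{and}\qquad
\frac{\cost}{\opt}\le\frac{7}{2^{5/3}(m-1)^{2/3}\gamma^{4/3}}+6.
\]
\end{theorem}

With the trivial bound $n(m-1)$, which also covers $\gamma=0$, this implies all three cost regimes of~\cite[Section~4]{SY26}. It also implies their ratio bound, without the assumption $n\ge m$.

\section{An Improved \texorpdfstring{$O(\log m)$}{O(log m)} Ratio by Greedy Covering}\label{sec:log}

The proof of Theorem~\ref{thm:leastwait} shows that the Borda winners are known once every wait reaches $R^*$. \leastwait{} attends to one wait at a time. But a query can raise many waits, and we know which ones before asking, so we can choose queries greedily.

Given an integer target $T$, call $a$ \emph{short} if $W(a)<T$, and define the \emph{shortfall}
\[
D=\sum_a\bigl(T-W(a)\bigr)^+.
\]
A query lowers $D$ by the number of short alternatives that the voter was hiding. The right target $R^*$ is unknown, so we start high and lower the target whenever no query makes enough progress. Let $H_m=\sum_{j=1}^m1/j\le1+\ln m$.

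\begin{algorithm}[H]
\caption{\greedy{} for Borda Count}
\DontPrintSemicolon
\For{$B=1,2,4,\dots$}{
$T\gets B$\;
\While{$D>0$}{
\lIf{some voter hides at least $D/B$ short alternatives}{query the first such voter}
\lElse{$T\gets T-1$}
}
\If{some alternative of minimum wait is complete}{\Return the complete alternatives of minimum wait\;}
}
\end{algorithm}

\begin{theorem}\label{thm:log}
\greedy{} returns the set of all Borda winners and has competitive ratio at most $\min\{m,16H_m\}$.
\end{theorem}

\begin{proof}
The final test is that of \leastwait. It succeeds exactly when all waits are at least $R^*$, and then the output is correct.

\emph{Phase $B$ costs at most $BH_m$.} The integer $D$ starts at no more than $mB$ and falls at every step, so the phase ends. Give each $j\in\{1,\dots,mB\}$ the weight $1/\lceil j/B\rceil$; the weights sum to $BH_m$. A query that lowers $D$ from $x$ to $x'$ has $x-x'\ge\lceil x/B\rceil$, so the integers in $(x',x]$ have total weight at least $1$. These intervals are disjoint for different queries, which proves the claim.

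\emph{A phase with $B\ge4\opt$ returns.} Take an optimal certificate, with depths $e_v$, and a winner $w$. Put $f_v=e_v+\pi_v(w)$. By Lemma~\ref{lem:opt}, $\sum_vf_v=\opt+R^*\le B$. Every alternative $a$ satisfies
\[
R^*\le\sum_v\min\{\pi_v(a),f_v\}\le W(a)+\sum_{v\text{ hiding }a}f_v
\]
at all times. The first inequality is immediate for $a=w$, and follows from~\eqref{eq:completion} for $a\ne w$. The second holds because a voter who has revealed $a$ contributes $\pi_v(a)$ to $W(a)$. Whenever $T=R^*$, summing over the short alternatives gives
\[
D\le\sum_vf_v\cdot\#\{\text{short alternatives hidden by }v\},
\]
so some voter hides at least $D/B$ short alternatives. Hence the target, which starts at $B\ge R^*$, never drops below $R^*$. When the phase ends, $D=0$, so all waits are at least $R^*$ and the algorithm returns.

The last phase therefore has $B<8\opt$, and all phases together cost at most $2BH_m<16H_m\opt$.
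\end{proof}

\begin{openq}
Must the competitive ratio for Borda count grow with $m$? Shah and Yu~\cite{SY26} pose this question and give a lower bound of $3$. Theorem~\ref{thm:log} shows that any growth is at most logarithmic.
\end{openq}

\section{Discussion}\label{sec:discussion}

\paragraph{Why waits help.} The score upper bound used in~\cite{SY26} does not move when a voter answers with the alternative being tested, so such answers need their own accounting. The wait moves for every answer. It also settles ties: an incomplete alternative of wait $R^*$ has rank sum above $R^*$, so it has already lost.

\paragraph{Other scoring rules.} Theorem~\ref{thm:log} relies on diminishing returns: a voter's later queries raise only a subset of the waits raised by her next one. When score gaps grow with rank, a later query can be worth more than an earlier one. We do not know how far greedy covering can improve Theorem~\ref{thm:concave}.

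\appendix
\section{Proof for Concave Scoring Rules}\label{app:concave}

Let $\lb(a)$ and $\ub(a)$ be the least and greatest scores of $a$ consistent with the answers. In \levelpr~\cite{SY26}, all voters start active. At level $k=1,2,\dots$, the algorithm queries each active voter once and computes
\[
P_k=\{a:\ub(a)\ge\max_b\lb(b)\}.
\]
It then deactivates each voter at which the ranks of all members of $P_k$ are known. It returns $P_k$ when no voter is active, which happens by level $m-1$.

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
The $m-1$ score gaps are nondecreasing, start at $\gamma$, and sum to $1$. Hence
\begin{equation}\label{eq:concave}
(j-1)\gamma\le1-s_j\le\frac{j-1}{m-1}\qquad(1\le j\le m).
\end{equation}
Call $1-s_{\pi_v(a)}$ the \emph{loss} of $a$ at $v$. Fix a winner $w$; its losses sum to $n\delta$.

\emph{Correctness.} The score bounds only tighten, so the sets $P_k$ shrink, and each contains every winner. At termination all members of $P_k$ have known scores, each at least $\lb(w)$, which is the winning score. So the output is the set of winners.

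\emph{Cost.} Put $y=(\delta/\gamma^2)^{1/3}$ and $k_0=\lceil y^2+\frac54\rceil\ge\max\{y^2,1+y\}$. We show that every query at a level $k+1$ with $k_0\le k\le m-2$ is $(1+y)$-useful.

Consider the end of level $k$. The voter to be queried is active, so she hides some $a\in P_k$. Since the sets shrink, every voter hiding a member of $P_k$ is still active and has depth $k\ge1+y$. This gives (i).

In particular, a voter hiding $w$ has depth $k$. By~\eqref{eq:concave}, the loss of $w$ there is at least $k\gamma$, while she contributes $1$ to $n-\lb(w)$. Every other voter contributes exactly the loss of $w$. As $k\gamma\le1$, we get $n-\lb(w)\le n\delta/(k\gamma)$. By~\eqref{eq:concave} and $a\in P_k$,
\[
\gamma\bigl(L(a)-n\bigr)\le n-\ub(a)\le n-\lb(w)\le\frac{n\delta}{k\gamma}.
\]
Thus $L(a)\le n(1+y^3/k)\le n(1+y)$. Level $k+1$ adds at most one to each depth, so $W(a)$ stays at most this value of $L(a)$ throughout the level. This gives (ii).

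By Lemma~\ref{lem:count} and $2y\le y^2+1$,
\[
\cost\le nk_0+\frac n2\Bigl(y+\frac12\Bigr)^2\le n\Bigl(\frac74y^2+\frac{21}8\Bigr)\le\frac74ny^2+3n.
\]

\emph{Competitive ratio.} Take an optimal certificate for this rule and any $a\ne w$, and complete the rankings as in Lemma~\ref{lem:opt}. Now $a$ has rank at most $e_v+1$ at each voter $v$, so by~\eqref{eq:concave} its total loss is at most $\opt/(m-1)$. The total loss of $w$ is at least $n\delta$, and at least $n-\opt$ because unqueried voters rank it last. Since $w$ still wins, $\opt\ge n(m-1)\delta$ and $\opt\ge n/2$. The weighted geometric mean of these bounds gives
\[
\opt\ge2^{-1/3}\,n\bigl((m-1)\delta\bigr)^{2/3}.
\]
Apply this inequality to the first term of the cost bound, and $n\le2\opt$ to the second.
\end{proof}

\end{document}
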